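\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3cm,bottom=2cm,right=2cm,left=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\op}{\overline{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Newman's Conjecture for Overpartitions]{Every Class of Every Odd Modulus: Newman's Conjecture for Overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1960 Newman conjectured that the partition function takes every value modulo every integer infinitely often. The analogous problem for overpartitions was taken up by Choi in 2007 for prime moduli. We settle it for all moduli: the overpartition function takes every value modulo $M$ infinitely often if and only if $M$ is odd. The values at odd squares already suffice. We express these values through the coefficients of an explicit meromorphic modular form of level 2, whose behavior at supersingular points gives the nonvanishing that we need. We also prove the corresponding statement for the coefficients of Klein's $j$-function and every modulus prime to 30.
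\end{abstract}

\maketitle

\section{Introduction}

In a paper of 1960, Newman \cite{Newman} conjectured that for all integers $M\ge 1$ and $r$, the congruence $p(n)\equiv r\pmod{M}$ has infinitely many solutions, where $p(n)$ is the partition function. Following work of Ono \cite{Ono} and of Bruinier and Ono \cite{BO}, Ahlgren and Boylan \cite{AB1,AB2} proved this for every power of a prime $\ell\ge 5$. General composite moduli were reached only very recently \cite{Choi2}:

\begin{theorem}[Choi]\label{ThmChoi}
If $\gcd(M,6)=1$, then $p(n)$ lies in every residue class modulo $M$ infinitely often.
\end{theorem}

Our subject is the same question for the overpartition function $\op(n)$ of Corteel and Lovejoy \cite{CL}. Here it is possible to decide the matter for every modulus, including the multiples of 3, which remain open for $p(n)$.

\subsection{Background}

The analogue of Newman's conjecture for $\op(n)$ was studied by Choi \cite{Choi1} for prime moduli. The class $r=0$ is the domain of Ramanujan-type congruences, which Treneer \cite{Treneer} constructed for general weakly holomorphic modular forms. A general theorem of Choi, recalled in \cite[Section 1]{Choi2}, covers all classes modulo the powers of all but finitely many primes. For moduli with a fixed number of prime factors, Choi and Lee \cite{ChoiLee} obtained density one results, both for $p(n)$ and for other weakly holomorphic forms. None of these results treats all odd moduli. We prove the following:

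\begin{theorem}\label{ThmMain}
Let $M\ge 1$ be odd. There is a $\delta>0$ such that for every $r\in\Z$,
\begin{align*}
\#\left\{ n\le x : n \text{ is an odd square and } \op(n)\equiv r\pmod{M} \right\}\gg_M \frac{\sqrt{x}}{(\log x)^{1-\delta}}\qquad (x\to\infty).
\end{align*}
\end{theorem}

Since $\op(n)$ is even for all $n\ge 1$, this settles the problem.

\begin{corollary}\label{CorMain}
The function $\op(n)$ lies in every residue class modulo $M$ infinitely often if and only if $M$ is odd.
\end{corollary}

The difficulty with a composite modulus is that one must find a single $n$ which works for all primes $\ell\mid M$ at once. For each such $\ell$ we need $\ell\nmid\op(n)$, and we need $n$ to lie in an $\ell$-adic class on which $\op(n)$ is governed by a holomorphic form.

Our plan is the one that Choi \cite{Choi2} devised for Theorem \ref{ThmChoi}, and four ideas are taken from his paper:
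\begin{itemize}
\item fixing one square class of arguments;
\item proving nonvanishing at split primes with a meromorphic form of weight 4 and with Tate cycles;
\item using the periodicity of Hecke operators and the independence of Galois representations to combine the primes;
\item passing through all residue classes with the multiplier $2e+1$.
\end{itemize}
The inputs to this plan have to be supplied for overpartitions. We find the weight 4 form in closed form (Theorem \ref{ThmMero}). We must also allow for Eisenstein series, for forms which are old at 2, and for the prime 3.

The same method applies to the coefficients of $j(\tau)=q^{-1}+744+\sum_{n\ge 1}c(n)q^n$, which Newman \cite{Newman0} studied modulo 13 and Serre \cite{Serre} studied modulo general primes.

\begin{theorem}\label{ThmJ}
If $\gcd(M,30)=1$, then $c(n)$ lies in every residue class modulo $M$ infinitely often.
\end{theorem}

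In Section \ref{sectdef} we define overpartitions and list the standard results that we use. In Section \ref{sectmain} we prove Theorem \ref{ThmMain}, assuming a nonvanishing theorem for the primes $\ell\equiv 1\pmod 4$. Section \ref{sectmero} gives the meromorphic form, and Section \ref{sectsplit} uses it to prove the nonvanishing theorem. Theorem \ref{ThmJ} is proved in Section \ref{sectj}, and Section \ref{sectfin} lists some open questions.

\section{Overpartitions and Modular Forms}\label{sectdef}

\begin{definition}[Corteel--Lovejoy]
An \textit{overpartition} of $n$ is a partition of $n$ in which the first occurrence of each part may be overlined. The number of overpartitions of $n$ is denoted $\op(n)$.
\end{definition}

Write $\mathrm{e}(x)=\exp(2\pi i x)$ and $q=\mathrm{e}(\tau)$, and let $h[n]$ be the coefficient of $q^n$ in a series $h$. With $\theta(\tau)=\sum_{n\in\Z}q^{n^2}$, the generating function of $\op(n)$ is $1/\theta(\tau+1/2)$. Thus
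\begin{align*}
f(\tau):=\frac{1}{\theta(\tau)}=\sum_{n\ge 0}(-1)^n\op(n)q^n
\end{align*}
is a weakly holomorphic form of weight $-1/2$ over $\Gamma_0(4)$. We let $\chi$ be the nontrivial character modulo 4. A bar over an integer denotes its inverse to the relevant modulus.

For integers $b$ and $k\ge 1$ and for $w\in\mathbb{H}$, Poisson summation gives
\begin{align}\label{poisson}
\theta\left(\frac{b}{k}+w\right)=\frac{1}{k\sqrt{-2iw}}\sum_{\nu\in\Z}G(b,\nu;k)\,t^{\nu^2},\qquad
G(b,\nu;k):=\sum_{n\bmod k}\mathrm{e}\left(\frac{bn^2+\nu n}{k}\right),
\end{align}
where $t=\mathrm{e}\left(-1/(4k^2w)\right)$. Suppose that $\gcd(b,k)=1$. Then $G(b,0;k)\ne 0$ unless $k\equiv 2\pmod 4$. In the latter case $G(b,0;k)=0$ and $G(b,1;k)=G(b,-1;k)\neq 0$.

We will use the Shimura lift \cite{Shimura,Niwa}; see also \cite[Chapter 3]{OnoBook}. Let $4\mid N$, let $D\ge 1$ be squarefree, and let $F$ be a form of weight $\lambda+1/2$ over $\Gamma_0(N)$. Put
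\begin{align}\label{shimura}
\mathrm{Sh}_D(F):=\sum_{n\ge 1}\Bigg(\sum_{\substack{dm=n\\ \gcd(d,N)=1}}\left(\frac{(-1)^{\lambda}D}{d}\right)d^{\lambda-1}F[Dm^2]\Bigg)q^n.
\end{align}
If $F$ is a cusp form and $\lambda\ge 3$, then $\mathrm{Sh}_D(F)\in S_{2\lambda}(\Gamma_0(N/2))$.

We also need the theory of forms of even weight modulo a prime $\ell\ge 5$, over $\Gamma_0(N)$ with $N\in\{1,2,4\}$; see \cite{Katz} and \cite[Section 4]{Gross}. Let $A$ be the Hasse invariant, of weight $\ell-1$. Let $\Theta=q\,\frac{d}{dq}$, and let $\mathrm{fil}(g)$ be the filtration of $g\ne 0$, that is, the least weight in which its $q$-expansion occurs.
\begin{itemize}
\item[(F1)] Two nonzero forms with the same $q$-expansion differ by a factor which is a power of $A$. The zeros of $A$ are simple, and none of them is a cusp.
\item[(F2)] If $g\neq 0$, then $\Theta g$ is the expansion of a cusp form of weight $\mathrm{fil}(g)+\ell+1$. It is nonzero with exactly this filtration if and only if $\ell\nmid\mathrm{fil}(g)$.
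\end{itemize}
Finally, $g|U_{\ell}=0$ is equivalent to $\Theta^{\ell-1}g=g$, and $T_{\ell}\equiv U_{\ell}\pmod{\ell}$ in every integral weight at least 2.

\section{Proof of Theorem \ref{ThmMain}}\label{sectmain}

Put $P(m):=\op(m^2)$. For an odd prime $\ell$, an integer $\alpha\ge 0$, and odd $n\ge 1$, define
\begin{align}\label{Ldef}
L_{\ell,\alpha}(n):=\sum_{\substack{dm=n\\ \ell\nmid d}}\chi(d)d^{-2}P(\ell^{\alpha}m)\in\Z_{(\ell)}.
\end{align}
Note that $L_{\ell,\alpha}(\ell n)=L_{\ell,\alpha+1}(n)$. We need two theorems on these numbers.

\begin{theorem}\label{ThmCusp}
Let $\ell$ be an odd prime, $\kappa\ge 1$, and $\alpha\ge 0$, with $\alpha\ge 1$ if $\ell\equiv 1\pmod 4$. There is a cusp form $h$ of even weight over $\Gamma_0(2\ell^{4\alpha+2})$, with integer coefficients, such that
\begin{align*}
h[n]\equiv L_{\ell,\alpha}(n)\pmod{\ell^{\kappa}}\qquad\text{whenever }\gcd(n,2\ell)=1.
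\end{align*}
\end{theorem}

\begin{theorem}\label{ThmSplit}
Let $\ell\equiv 1\pmod 4$ be prime, and let $\alpha\ge 1$. Then $\sum_{n\ \mathrm{odd}}L_{\ell,\alpha}(n)q^n$ is congruent modulo $\ell$ to a form in $M_{\ell-3}(\Gamma_0(4))$. Moreover, $L_{\ell,\alpha}(n)\not\equiv 0\pmod{\ell}$ for some $n$ prime to $2\ell$.
\end{theorem}

We prove the first of these at the end of this section, and the second in Section \ref{sectsplit}. Let us see how they imply Theorem \ref{ThmMain}.

For $m$ prime to $2\ell$, define the Hecke operator
\begin{align*}
W_m:=\sum_{d\mid m}\mu(d)\chi(d)d^{-2}T_{m/d}.
\end{align*}
These operators commute, $W_{mm'}=W_mW_{m'}$ for coprime $m,m'$, and $W_{p^e}=T_{p^e}-\chi(p)p^{-2}T_{p^{e-1}}$. Suppose that $h$ is a form whose level has no prime factors other than $2$ and $\ell$, and that $h[n]\equiv L_{\ell,\alpha}(n)\pmod{\ell^{\kappa}}$ for all $n$ prime to $2\ell$. Since $(h|T_n)[1]=h[n]$, M\"obius inversion of (\ref{Ldef}) gives
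\begin{align}\label{inversion}
P(\ell^{\alpha}m)\equiv (h|W_m)[1]\pmod{\ell^{\kappa}}\qquad\text{whenever }\gcd(m,2\ell)=1.
\end{align}

\subsection{Choosing the Exponents}\label{subsecexp}

Write $M=\prod\ell^{\kappa_{\ell}}$. To each prime $\ell\mid M$ we attach a finite space $V_{\ell}$ of forms modulo $\ell$.

If $\ell\equiv 3\pmod 4$, set $\alpha_{\ell}=0$, and let $h_{\ell}$ be given by Theorem \ref{ThmCusp} with $\kappa=\kappa_{\ell}$. Let $V_{\ell}$ be the reduction of the space of integral cusp forms of the same weight and level. If $\ell\equiv 1\pmod 4$, let $V_{\ell}$ be the reduction of the space of integral forms in $M_{\ell-3}(\Gamma_0(4))$.

Let $p\nmid 2\ell$ be prime. In weight $k$, the recursion $T_{p^{e+1}}=T_pT_{p^e}-p^{k-1}T_{p^{e-1}}$ can be run backwards on $V_{\ell}$. The sequence of pairs $(T_{p^e},T_{p^{e-1}})$, which begins with $(1,0)$, is therefore purely periodic. Choose an even $B\ge 2$ divisible by its period for all pairs of distinct primes $p,\ell$ dividing $M$. Then $W_{p^B}=1$ on $V_{\ell}$ for all such pairs.

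Now for $\ell\equiv 1\pmod 4$ set $\alpha_{\ell}=B$, and let $h_{\ell}$ be given by Theorem \ref{ThmCusp} with $\kappa=\kappa_{\ell}$. Put $R=\prod_{\ell\mid M}\ell^{\alpha_{\ell}}$. Apply (\ref{inversion}) modulo $\ell$ inside $V_{\ell}$, using the form of Theorem \ref{ThmSplit} when $\ell\equiv 1\pmod 4$. This gives
\begin{align}\label{period}
P(Rm)\equiv P(\ell^{\alpha_{\ell}}m)\pmod{\ell}\qquad\text{for all }\ell\mid M\text{ and }\gcd(m,2M)=1.
\end{align}
Furthermore,
\begin{align}\label{nonzero}
\text{for each }\ell\mid M\text{ there is an }n\text{ prime to }2\ell\text{ with }h_{\ell}[n]\not\equiv 0\pmod{\ell}.
\end{align}
For $\ell\equiv 1\pmod 4$ this is Theorem \ref{ThmSplit}. For $\ell\equiv 3\pmod 4$ we have $h_{\ell}[1]\equiv\op(1)=2$.

\subsection{Independence of the Primes}\label{subsecind}

Let $\mathbb{T}_{\ell}$ be the $\Z_{\ell}$-algebra generated by the $T_p$, $p\nmid 2\ell$, on the space of cusp forms containing $h_{\ell}$. The next lemma is the argument of \cite[Lemma 4.3]{Choi2}, with $\Q(i)$ adjoined.

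\begin{lemma}\label{LemFields}
There are finite Galois extensions $K_{\ell}/\Q$, for $\ell\mid M$, with the following properties.
\begin{enumerate}
\item The field $K_{\ell}$ is unramified outside $2\ell$. For $p\nmid 2\ell$, the residues of $T_p\in\mathbb{T}_{\ell}$ and of $p$ modulo $\ell^{\kappa_{\ell}}$ depend only on the Frobenius class of $p$ in $K_{\ell}$. If $p$ splits completely, they are $2$ and $1$ respectively.
\item Put $K_2=\Q(i)$. The compositum $K$ of all the $K_{\ell}$, $\ell\mid 2M$, has Galois group $\prod_{\ell\mid 2M}\mathrm{Gal}(K_{\ell}/\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $T_p$ are simultaneously diagonalizable. So $\mathbb{T}_{\ell}$ embeds in a finite product of rings of $\ell$-adic integers, indexed by newforms whose levels divide $2\ell^{4\alpha_{\ell}+2}$. Choose $b$ so large that any element of $\mathbb{T}_{\ell}$ with all components divisible by $\ell^b$ lies in $\ell^{\kappa_{\ell}}\mathbb{T}_{\ell}$.

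By Deligne \cite{Deligne}, each of these newforms has a two-dimensional $\ell$-adic Galois representation, unramified outside $2\ell$, in which Frobenius at $p$ has trace equal to the eigenvalue of $T_p$. The character is trivial and the level is not divisible by 4, so inertia at 2 acts unipotently \cite{Carayol}. Choose stable lattices. Let $K_{\ell}$ be generated by the fields cut out by these representations modulo $\ell^b$, and by the $\ell^{\kappa_{\ell}}$-th roots of unity. Then (1) holds, and the inertia groups at 2 in $\mathrm{Gal}(K_{\ell}/\Q)$ are $\ell$-groups. The last statement is also true for $K_2$.

Regard $\mathrm{Gal}(K/\Q)$ as a subgroup of the product in (2). An inertia group at an odd prime $\ell\mid M$ lies in the factor indexed by $\ell$. An inertia group at 2 has projections of pairwise coprime orders, so it is the product of its projections. Thus $\mathrm{Gal}(K/\Q)$ contains every inertia subgroup of every factor. By Minkowski's theorem, each factor is generated by its inertia subgroups.
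\end{proof}

For $\ell\mid M$, let $\mathcal{P}_{\ell}$ be the set of primes $p\nmid 2M$ which split completely in $K_{\ell'}$ for every prime $\ell'\mid 2M$ other than $\ell$. By Lemma \ref{LemFields} and Chebotarev's theorem, each Frobenius class of $K_{\ell}$ occurs infinitely often in $\mathcal{P}_{\ell}$. Since $W_p$ and $T_p$ differ by a scalar, it follows that $\mathbb{T}_{\ell}/\ell\mathbb{T}_{\ell}$ is spanned over $\F_{\ell}$ by the $W_m$, with $m$ a product of distinct primes from $\mathcal{P}_{\ell}$ (possibly $m=1$). This remains true if we discard finitely many primes from $\mathcal{P}_{\ell}$.

By (\ref{nonzero}), the linear functional $T\mapsto (h_{\ell}|T)[1]$ is nonzero on $\mathbb{T}_{\ell}/\ell\mathbb{T}_{\ell}$. So we can choose such products $m_{\ell}$, pairwise coprime, with $(h_{\ell}|W_{m_{\ell}})[1]\not\equiv 0\pmod{\ell}$. If $p\in\mathcal{P}_{\ell'}$ and $\ell'\ne\ell$, then $W_p\equiv 2-1=1\pmod{\ell}$ in $\mathbb{T}_{\ell}$. With $m_0=\prod_{\ell\mid M}m_{\ell}$, we conclude from (\ref{inversion}) and (\ref{period}) that
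\begin{align}\label{unit}
\gcd\left(P(Rm_0),M\right)=1.
\end{align}

Next suppose that $p\nmid 2M$ splits completely in $K_{\ell}$ for every $\ell\mid M$. The Hecke recursion gives $T_{p^e}\equiv e+1$, and hence $W_{p^e}\equiv e+1-\chi(p)e$, modulo $\ell^{\kappa_{\ell}}$ in each $\mathbb{T}_{\ell}$. By Lemma \ref{LemFields} there is such a prime $p_0\nmid m_0$ with $\chi(p_0)=-1$. Let $s$ be any positive integer prime to $2Mm_0$ whose prime factors all split completely in $K$. Then (\ref{inversion}) yields
\begin{align*}
P(Rm_0p_0^es)\equiv(2e+1)P(Rm_0)\pmod{M}\qquad\text{for all }e\ge 0.
\end{align*}
Because $M$ is odd, (\ref{unit}) lets us choose $0\le e<M$ so that the right side is congruent to $r$. The number of admissible $s\le y$ is $\gg y/(\log y)^{1-\delta}$ with $\delta=1/[K:\Q]$; see \cite[Section 2]{Serre}. This proves Theorem \ref{ThmMain}.

\subsection{Proof of Theorem \ref{ThmCusp}}\label{subseccusp}

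We use the construction of Treneer \cite{Treneer}, which is especially simple for $f$. Put $Q=\ell^{2\alpha+1}$, and let $S$ be the set of integers congruent modulo $Q$ to $\ell^{2\alpha}u^2$ for some $u$ prime to $\ell$. Our hypothesis on $\alpha$ ensures that $0,-1\notin S$. Define
\begin{align*}
f_S(\tau):=\sum_{n\in S}f[n]q^n=\sum_{x\bmod Q}\phi(x)f\left(\tau+\frac{x}{Q}\right),\qquad\text{where}\quad \mathbf{1}_S(n)=\sum_{x\bmod Q}\phi(x)\,\mathrm{e}\left(\frac{nx}{Q}\right).
\end{align*}
We obtain $f_S$ from $f$ by applying $U_{\ell^{2\alpha}}$, averaging the twists by the trivial and quadratic characters modulo $\ell$, and replacing $\tau$ by $\ell^{2\alpha}\tau$. By the standard properties of these operations \cite{Shimura}, $f_S$ is a weakly holomorphic form of weight $-1/2$ and trivial character over $\Gamma_0(4Q^2)$.

We claim that $f_S$ vanishes at every cusp $b/k$, in lowest terms, with $Q^2\mid k$. The substitution $n\mapsto n+k/Q$ preserves $n$ modulo $Q$, and it multiplies the $n$-th term of $G(b,\nu;k)$ by $\mathrm{e}((2bn+\nu)/Q)$. So the terms in a class modulo $Q$ sum to zero unless $2bn+\nu\equiv 0\pmod Q$. Therefore
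\begin{align*}
G\left(b+\frac{xk}{Q},\nu;k\right)=\zeta^{x\nu^2}G(b,\nu;k),\qquad \zeta:=\mathrm{e}\left(\frac{\overline{4b^2}}{Q}\right).
\end{align*}
In other words, translating the argument by $x/Q$ replaces $t$ by $\zeta^xt$ in (\ref{poisson}). The series in (\ref{poisson}) has order at most 1 in $t$, so its reciprocal has the shape $\sum_{n\ge -1}\beta(n)t^n$. Since $S$ is stable under multiplication by squares of units modulo $Q$, we get
\begin{align*}
f_S\left(\frac{b}{k}+w\right)=k\sqrt{-2iw}\sum_{\substack{n\ge -1\\ n\in S}}\beta(n)t^n.
\end{align*}
Only positive powers of $t$ occur, and the claim follows.

The form $E(\tau)=\Delta(\tau)^{Q^2}/\Delta(Q^2\tau)$ is holomorphic of weight $12(Q^2-1)$ over $\Gamma_0(Q^2)$. It is congruent to 1 modulo $\ell$, and it vanishes at all cusps $b/k$ with $Q^2\nmid k$. Let $s$ be a sufficiently large multiple of $\ell^{\kappa-1}(\ell-1)$. Then $F=-f_SE^s$ is a cusp form with integer coefficients, congruent to $-f_S$ modulo $\ell^{\kappa}$. Its weight is $\lambda+1/2$, where $\lambda$ is odd and $d^{\lambda-1}\equiv d^{-2}\pmod{\ell^{\kappa}}$ for $\ell\nmid d$. Comparing (\ref{shimura}) with (\ref{Ldef}), we may take $h=\mathrm{Sh}_1(F)|U_{\ell^{\alpha}}$. \qed

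\section{A Meromorphic Form of Weight Four}\label{sectmero}

Consider the forms
\begin{align*}
Y(\tau)&:=2E_2(2\tau)-E_2(\tau)=1+24q+24q^2+96q^3+\cdots\in M_2(\Gamma_0(2)),\\
\Delta_2(\tau)&:=\eta(\tau)^8\eta(2\tau)^8=q-8q^2+12q^3+\cdots\in S_8(\Gamma_0(2)),
\end{align*}
and write
\begin{align*}
\frac{\Delta_2}{Y^2}=\sum_{n\ge 1}C(n)q^n=q-56q^2+2076q^3-65984q^4+1941630q^5-\cdots.
\end{align*}
The following is the overpartition counterpart of a formula of L\"obrich and Schwagenscheidt \cite{LS} for $p(n)$.

\begin{theorem}\label{ThmMero}
For every odd $n\ge 1$,
\begin{align*}
2C(n)=\sum_{dm=n}\chi(d)\,d\,m^3\,\op(m^2).
\end{align*}
\end{theorem}

For instance, $\op(9)=154$ and $2\cdot 2076=27\cdot 154-3\cdot 2$. Likewise $\op(25)=31066$ and $2\cdot 1941630=125\cdot 31066+5\cdot 2$.

\begin{proof}
We compare exact formulas for the two sides. For odd $k\ge 1$, put
\begin{align*}
S_k(n):=\sum_{\substack{x\bmod k\\ 4x^2\equiv -1\ (k)}}\mathrm{e}\left(\frac{nx}{k}\right),\qquad I(y):=y\cosh y-\sinh y.
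\end{align*}

We begin with the Poincar\'e series
\begin{align*}
\Psi(\tau):=\sum_{\substack{a,b,c\in\Z,\ ac-b^2=1\\ a>0,\ 2\mid a}}\frac{1}{(a\tau^2+2b\tau+c)^2}.
\end{align*}
It converges absolutely away from the roots of the denominators. The index set is stable under $\Gamma_0(2)$, so $\Psi$ is a meromorphic form of weight 4 over $\Gamma_0(2)$, and it vanishes at the cusps. Each root in $\mathbb{H}$ is a double pole, and is fixed by $\left(\begin{smallmatrix}-b&-c\\ a&b\end{smallmatrix}\right)\in\Gamma_0(2)$. A form of weight 2 vanishes at such an elliptic point. Hence $\Psi Y^2\in S_8(\Gamma_0(2))=\mathbb{C}\Delta_2$, and $\Psi$ is a nonzero multiple of $\Delta_2/Y^2$.

Since $4\nmid b^2+1$, we have $a=2k$ and $b=k+2x$, with $k$ odd and $4x^2\equiv -1\pmod k$. The corresponding summand is $a^2((a\tau+b)^2+1)^{-2}$. For $y>0$ the residue theorem gives $\int_{\mathrm{Im}\,w=2}(w^2+1)^{-2}e^{-iyw}\,dw=\pi I(y)$. Unfolding the sum over each class of $b$ modulo $a$, we obtain
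\begin{align}\label{psicoeff}
\Psi[n]=2\pi(-1)^n\sum_{k\ \mathrm{odd}}k\,S_k(n)\,I\left(\frac{\pi n}{k}\right)\qquad(n\ge 1).
\end{align}

On the other side we have Zuckerman's formula \cite{Zuckerman} (see also \cite{Sills}). After the differentiation in its usual statement is carried out, it reads
\begin{align}\label{zuck}
\op(N)=\frac{1}{4\pi N^{3/2}}\sum_{k\ \mathrm{odd}}B_k(N)\,I\left(\frac{\pi\sqrt{N}}{k}\right),\qquad
B_k(N):=\sqrt{k}\sideset{}{^*}\sum_{b\bmod k}\frac{\omega(b,k)^2}{\omega(2b,k)}\,\mathrm{e}\left(\frac{-Nb}{k}\right).
\end{align}
Here $\omega(b,k)=\exp(\pi i s(b,k))$, where $s(b,k)$ is the Dedekind sum, and the star restricts the sum to units. By the transformation law of $\eta$, the root of unity $\omega(b,k)^2/\omega(2b,k)$ is the limiting phase of $\sum\op(n)q^n=1/\theta(\tau+1/2)$ at $\tau=b/k+iy$ as $y\to 0^+$. By (\ref{poisson}), this is the conjugate of the phase of
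\begin{align*}
G(2b+k,1;2k)=2\sum_{u\bmod k}\mathrm{e}\left(\frac{bu^2+\overline{2}u}{k}\right),
\end{align*}
a number of absolute value $2\sqrt{k}$. Changing the signs of $b$ and $u$, we find
\begin{align}\label{Bk}
B_k(N)=\sideset{}{^*}\sum_{b\bmod k}\ \sum_{u\bmod k}\mathrm{e}\left(\frac{b(u^2+N)+\overline{2}u}{k}\right).
\end{align}

The series (\ref{zuck}) converges absolutely, and it gives
\begin{align}\label{divsum}
\sum_{dm=n}\chi(d)\,d\,m^3\,\op(m^2)=\frac{1}{4\pi}\sum_{K\ \mathrm{odd}}\Sigma_K(n)\,I\left(\frac{\pi n}{K}\right),\qquad
\Sigma_K(n):=\sum_{d\mid\gcd(n,K)}\chi(d)\,d\,B_{K/d}\left(\frac{n^2}{d^2}\right).
\end{align}
We claim that $\Sigma_K(n)=KS_K(n)$. This is an identity of Sali\'e type, and we prove it in the usual way, by a finite Fourier transform in $n$ (compare \cite[Proposition 5]{Kohnen}). Insert (\ref{Bk}) and evaluate the two quadratic Gauss sums, over $u$ and over $m$. We get
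\begin{align*}
\frac{1}{K}\sum_{n\bmod K}\Sigma_K(n)\,\mathrm{e}\left(\frac{-nx}{K}\right)
&=\frac{1}{K}\sum_{dk=K}\chi(d)\,d\sum_{m\bmod k}B_k(m^2)\,\mathrm{e}\left(\frac{-mx}{k}\right)\\
&=\frac{1}{K}\sum_{dk=K}\chi(d)\,d\cdot\chi(k)\,k\sideset{}{^*}\sum_{b\bmod k}\mathrm{e}\left(\frac{-\overline{16b}\,(1+4x^2)}{k}\right)\\
&=\chi(K)\sum_{b\bmod K}\mathrm{e}\left(\frac{b(1+4x^2)}{K}\right).
\end{align*}
This vanishes unless $K\mid 1+4x^2$. In that case $\chi(K)=1$, and the value is $K$. The claim follows.

By (\ref{psicoeff}) and (\ref{divsum}), for odd $n$ the divisor sum equals $-\Psi[n]/(8\pi^2)$. It is therefore a constant multiple of $C(n)$, and taking $n=1$ shows that the constant is 2.
\end{proof}

\section{Proof of Theorem \ref{ThmSplit}}\label{sectsplit}

Fix a prime $\ell\equiv 1\pmod 4$, and let $g_{\alpha}\in\F_{\ell}[[q]]$ be the reduction of $\sum_{n\ \mathrm{odd}}L_{\ell,\alpha}(n)q^n$. Then $g_{\alpha+1}=g_{\alpha}|U_{\ell}$.

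By the \textit{odd part} of a form $h$ we mean $\frac12\left(h(\tau)-h(\tau+1/2)\right)$. If $h$ has level 2, its odd part has level 4. Let $\mathcal{V}$ be the set of series in $\Z_{(\ell)}[[q]]$ which are odd parts of complex forms in $M_{\ell-3}(\Gamma_0(2))$. This is a free $\Z_{(\ell)}$-module of finite rank, it is stable under $T_{\ell}$, and $\mathcal{V}/\ell\mathcal{V}$ embeds in $\F_{\ell}[[q]]$.

\begin{lemma}\label{LemIn}
We have $g_1\in\mathcal{V}/\ell\mathcal{V}$.
\end{lemma}

\begin{proof}
The only zero of $\theta^4$ on $\mathrm{X}_0(4)$ is a simple zero at the cusp $1/2$, and $T_{\ell}$ preserves vanishing at this cusp. So
\begin{align*}
F:=\frac{\theta^{\ell-1}|T_{\ell}}{\theta}
\end{align*}
is a holomorphic form over $\Gamma_0(4)$ with integer coefficients. Its weight is $\lambda+1/2$, where $\lambda=(\ell-3)/2$ is odd. From $\theta^{\ell-1}\equiv\theta(\ell\tau)f$ we get $F\equiv f|U_{\ell}\pmod{\ell}$. For odd $d$ prime to $\ell$, quadratic reciprocity and Euler's criterion give $\left(\frac{-\ell}{d}\right)d^{\lambda-1}\equiv\chi(d)d^{-2}\pmod{\ell}$. Hence the odd part of $\mathrm{Sh}_{\ell}(F)$ has integer coefficients and reduces to $-g_1$.

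It remains to see that this odd part lies in $\mathcal{V}$. Write $F$ as the sum of a cusp form and an Eisenstein series $F_0$. For $\ell=5$ this means $F=F_0=6\theta^3$. The cusp form lifts to $S_{\ell-3}(\Gamma_0(2))$. The series $F_0$ satisfies $F_0|T(p^2)=(1+p^{2\lambda-1})F_0$ for all odd primes $p$; see \cite[Chapter IV]{Koblitz}. Therefore $\mathrm{Sh}_{\ell}(F_0)[n]=F_0[\ell]\,\sigma_{\ell-4}(n)$ for odd $n$. These are the coefficients of odd index of an Eisenstein series in $M_{\ell-3}(\Gamma_0(2))$.
\end{proof}

\begin{lemma}\label{LemInj}
The operator $U_{\ell}$ is injective on $\mathcal{V}/\ell\mathcal{V}$.
\end{lemma}

\begin{proof}
We first show that $U_{\ell}$ is injective on forms of weight $\ell-3$ over $\Gamma_0(2)$ modulo $\ell$. For $\ell=5$ the space is spanned by $Y$, which has constant term 1. So let $\ell\ge 13$, and suppose that $g\ne 0$ and $g|U_{\ell}=0$. Then $\Theta^{\ell-1}g=g$.

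By (F1) we have $\mathrm{fil}(g)=\ell-3$. By (F2) we then have $\mathrm{fil}(\Theta^3g)=4\ell$, and
\begin{align*}
\mathrm{fil}(\Theta^4g)=6+s(\ell-1)\qquad\text{for some }0\le s\le 4.
\end{align*}
If $s\ge 1$, this filtration is congruent modulo $\ell$ to one of $2,3,4,5$. It then increases by $\ell+1$ under each of the next $\ell-5$ applications of $\Theta$, which contradicts $\Theta^{\ell-1}g=g$. So $s=0$, and $\Theta^4g$ is a nonzero form of weight 6 vanishing at both cusps of $\mathrm{X}_0(2)$. This is impossible, since the valence formula gives such a form total order $3/2$.

It follows that the eigenvalues of $T_{\ell}$ on $M_{\ell-3}(\Gamma_0(2))$ are algebraic integers prime to $\ell$. Taking odd parts commutes with $T_{\ell}$, so the eigenvalues on $\mathcal{V}$ are among these. Hence $T_{\ell}$ is invertible on $\mathcal{V}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{LemNon}
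We have $g_1\neq 0$.
\end{lemma}

\begin{proof}
For $\ell=5$ we have $g_1[1]=\op(25)\equiv 1$. Let $\ell\ge 13$. The odd part of $\Delta_2/Y^2$ is $\Phi=N/Z^2$, where
\begin{align*}
Z(\tau)&:=Y(\tau)Y(\tau+1/2)=1+O(q)\in M_4(\Gamma_0(4)),\\
N(\tau)&:=\tfrac12\left(\Delta_2(\tau)Y(\tau+1/2)^2-\Delta_2(\tau+1/2)Y(\tau)^2\right)=q+O(q^2)\in S_{12}(\Gamma_0(4)).
\end{align*}
Both have integer coefficients. A nonzero form of weight $2k$ modulo $\ell$ has exactly $k$ zeros on $\mathrm{X}_0(4)$, counted with multiplicity. Three of the six zeros of $N$ are the cusps, so $NZ$ has at most five zeros away from the cusps. But $A$ has $(\ell-1)/2\ge 6$ distinct zeros, none of them a cusp. Thus
\begin{align}\label{sspoint}
\text{there is a zero of }A\text{ at which }NZ\text{ does not vanish modulo }\ell.
\end{align}

Now apply Theorem \ref{ThmMero} to $\ell n$, and separate the terms with $\ell\mid d$. Since $\chi(\ell)=1$, we obtain
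\begin{align*}
2C(\ell n)=2\ell\,C(n)+\ell^3n^3L_{\ell,1}(n)\qquad(n\text{ odd}).
\end{align*}
So the meromorphic form $H:=\ell^{-3}\left(\Phi|T_{\ell}-\ell\Phi\right)$, of weight 4 over $\Gamma_0(4)$, has the $\ell$-integral expansion
\begin{align*}
H=\Phi(\ell\tau)+\frac12\sum_{n\ \mathrm{odd}}n^3L_{\ell,1}(n)q^n.
\end{align*}
To clear its poles, we use the norm
\begin{align*}
Z_{\ell}(\tau):=Z(\ell\tau)\prod_{b\bmod\ell}Z\left(\frac{\tau+b}{\ell}\right)\in M_{4\ell+4}(\Gamma_0(4)).
\end{align*}
It has integer coefficients, and reduction modulo $1-\mathrm{e}(1/\ell)$ shows that $Z_{\ell}\equiv Z^{\ell+1}\pmod{\ell}$. Each of the $\ell+1$ terms of $\Phi|T_{\ell}$ becomes holomorphic, at the cusps as well, on multiplication by $Z_{\ell}^2$. Hence $H_0:=HZ^2Z_{\ell}^2$ is an $\ell$-integral form in $M_{8\ell+20}(\Gamma_0(4))$.

Suppose that $g_1=0$. Then $H\equiv\Phi^{\ell}$, so $H_0\equiv N^{\ell}Z^4\pmod{\ell}$. The right side has weight $12\ell+16=(8\ell+20)+4(\ell-1)$. By (F1), $N^{\ell}Z^4=A^4H_0$ as forms modulo $\ell$. This contradicts (\ref{sspoint}).
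\end{proof}

By the three lemmas, $g_{\alpha}=g_1|U_{\ell}^{\alpha-1}$ is a nonzero element of $\mathcal{V}/\ell\mathcal{V}$ for every $\alpha\ge 1$. In particular it is the reduction of a form of weight $\ell-3$ over $\Gamma_0(4)$, and its filtration is $\ell-3$. By (F2), $\Theta g_{\alpha}\ne 0$. So $g_{\alpha}$ has a nonzero coefficient whose index is prime to $\ell$, and this index is odd. This proves Theorem \ref{ThmSplit}, and completes the proof of Theorem \ref{ThmMain}.

\section{An Analogous Result for Klein's Function}\label{sectj}

We now prove Theorem \ref{ThmJ}. Put $J=j-744$. The weight is integral, so no Shimura lift is needed, and $T_m$ takes the place of $W_m$. We begin with the counterpart of Theorem \ref{ThmSplit}, the case $\alpha=1$ of which goes back to Serre \cite{Serre}.

\begin{lemma}\label{LemJ}
Let $\ell\ge 13$ be prime and $\alpha\ge 1$. Then $J|U_{\ell}^{\alpha}$ is congruent modulo $\ell$ to a cusp form of weight $\ell-1$ and level 1, and $\ell\nmid c(\ell^{\alpha}n)$ for some $n\ge 1$ prime to $\ell$.
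\end{lemma}

\begin{proof}
The weakly holomorphic form $(JE_{\ell-1})|T_{\ell}$ is congruent to $J|U_{\ell}$, which has only terms of positive index. Expanding it in an integral basis of monomials $\Delta^iE_4^aE_6^b$ with distinct $i\in\Z$, we see that it is congruent to a cusp form of weight $\ell-1$.

Next, $\Theta(\Delta^{\ell}J)\equiv-\Delta^{\ell-1}E_4^2E_6$. This form is not divisible by $A$, since $A$ is squarefree, prime to $\Delta$, and of weight greater than 10. Its filtration is therefore $12\ell+2$, and by (F2) it increases under each of the next $\ell-2$ applications of $\Theta$. Hence $\Theta^{\ell-1}(\Delta^{\ell}J)\not\equiv\Delta^{\ell}J$, which means that $J|U_{\ell}\not\equiv 0$.

Finally, suppose that $g\ne 0$ is a cusp form of weight $\ell-1$ modulo $\ell$ with $g|U_{\ell}=0$. Then $\mathrm{fil}(\Theta g)=2\ell$, and $\mathrm{fil}(\Theta^2g)=4+s(\ell-1)$ with $0\le s\le 2$. As in Lemma \ref{LemInj}, $s\ge 1$ contradicts $\Theta^{\ell-1}g=g$. The case $s=0$ is impossible because there is no nonzero cusp form of weight 4. So $J|U_{\ell}^{\alpha}$ is nonzero modulo $\ell$, with filtration $\ell-1$. By (F2) it is not killed by $\Theta$.
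\end{proof}

For the counterpart of Theorem \ref{ThmCusp}, put $Q=\ell^{\alpha+1}$. If $\ell\in\{7,11\}$, take $\alpha=0$, and let $S$ be the set of integers which are nonzero squares modulo $\ell$. If $\ell\ge 13$, take $\alpha\ge 1$, and let $S$ be the set of integers exactly divisible by $\ell^{\alpha}$. In both cases $-1\notin S$.

For $\gamma=\left(\begin{smallmatrix}*&*\\ *&d\end{smallmatrix}\right)\in\Gamma_0(Q^2)$ and $x\in\Z$ we have $J(\gamma\tau+x/Q)=J(\tau+d^2x/Q)$. So $J_S:=\sum_{n\in S}J[n]q^n$ is modular over $\Gamma_0(Q^2)$ and vanishes at $\infty$. Multiply it by $E^s$ as in Section \ref{subseccusp}, and apply $U_{\ell^{\alpha}}$. For any given $\kappa$ this produces an integral cusp form $h_{\ell}$ of level $Q^2$ with
\begin{align}\label{jinv}
c(\ell^{\alpha}m)\equiv(h_{\ell}|T_m)[1]\pmod{\ell^{\kappa}}\qquad\text{whenever }m\ge 1\text{ and }\ell^{\alpha}m\in S.
\end{align}

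Now let $M=\prod\ell^{\kappa_{\ell}}$ be prime to 30, and take $\kappa=\kappa_{\ell}$ above. For $\ell\ge 13$, let $V_{\ell}$ be the space of cusp forms of weight $\ell-1$ and level 1 modulo $\ell$. For $\ell\in\{7,11\}$, let it be the reduction of the space containing $h_{\ell}$. As in Section \ref{subsecexp}, choose an even $B\ge 2$ with $T_{p^B}=1$ on $V_{\ell}$ for all distinct primes $p,\ell$ dividing $M$. Take $\alpha=B$ for each prime $\ell\ge 13$ dividing $M$, and let $R$ be the product of the powers $\ell^B$ over these primes.

Lemma \ref{LemFields} applies to the forms $h_{\ell}$. Their levels are odd, so we may include $T_2$ in $\mathbb{T}_{\ell}$, and the fields $K_{\ell}$ for $\ell\mid M$ are unramified at 2. For $\ell\ge 13$, Lemma \ref{LemJ} and the spanning argument of Section \ref{subsecind} give pairwise coprime products $m_{\ell}$ of distinct primes from $\mathcal{P}_{\ell}$ with $\ell\nmid c(\ell^Bm_{\ell})$. For $\ell\in\{7,11\}$ take $m_{\ell}=1$, noting that $c(1)=2^2\cdot 3^3\cdot 1823$.

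Let $m_0=\prod_{\ell\mid M}m_{\ell}$. If $p\in\mathcal{P}_{\ell'}$ and $\ell'\ne\ell$, then $p\equiv 1$ and $T_p\equiv 2$ modulo $\ell$. Since $R$ is a square, (\ref{jinv}) applies to $Rm_0$ for every $\ell\mid M$, and our choices give $\gcd(c(Rm_0),M)=1$. Finally, if $p_0\nmid Mm_0$ splits completely in $K$, then (\ref{jinv}) gives
\begin{align*}
c(Rm_0p_0^e)\equiv(e+1)\,c(Rm_0)\pmod{M}\qquad\text{for all }e\ge 0.
\end{align*}
This proves Theorem \ref{ThmJ}. \qed

\section{Further Work}\label{sectfin}

We close with three questions which our arguments leave open.

\begin{enumerate}
\item For even $M$, does $\op(n)$ lie in every \textit{even} class modulo $M$ infinitely often? Squares cannot suffice, since $\op(m^2)\equiv 2\pmod 4$ for $m\ge 1$. One would need Theorem \ref{ThmSplit} for further square classes, together with control of the exact power of 2.
\item For odd $M$, does each residue class occur with positive lower density? Any count beyond order $\sqrt{x}$ requires infinitely many square classes, whereas our proof uses one.
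\item Does Theorem \ref{ThmJ} hold for moduli divisible by 2, 3, or 5? Our proof needs a nonzero coefficient modulo $\ell$ in an $\ell$-adic square class different from that of the pole, and it provides none for these primes.
\end{enumerate}

\end{document}
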